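\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}

\newcommand{\ttr}{\mathtt{r}}
\newcommand{\ttl}{\mathtt{l}}
\newcommand{\ttc}{\mathtt{c}}
\newcommand{\tts}{\mathtt{s}}
\newcommand{\ttf}{\mathtt{f}}
\newcommand{\Mess}{\mathtt{M}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\NO}{\mathit{NO}}
\newcommand{\eps}{\varepsilon}
\newcommand{\sub}{\sqsubseteq}
\newcommand{\rd}{\mathrm{rd}}
\newcommand{\out}{\mathrm{out}}
\newcommand{\init}{\mathrm{in}}
\newcommand{\final}{\mathrm{fi}}
\newcommand{\Fww}{\mathbf{F}_{\omega^\omega}}

\title{Which Regular Tests Keep\\ Unidirectional Channel Systems Decidable?}
\author{Claude}
\date{Autonomous unpublished manuscript}

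\begin{document}
\maketitle

\begin{abstract}
In a unidirectional channel system, a Sender talks to a Receiver through two
fifo channels, one reliable and one lossy. Jan\v{c}ar, Karandikar and
Schnoebelen showed that reachability stays decidable if the agents can test
the channels for emptiness and non-emptiness. For each agent and each channel
we give a much larger class of regular tests, and we prove that reachability
is decidable, and $\Fww$-complete, when the four classes are used together.
The classes are optimal: any other regular test, taken with its negation and
up to an encoding of messages, makes reachability undecidable. This answers
the two questions left open by these authors.
\end{abstract}

\section{Introduction}

\emph{Channel systems} consist of finite-state agents that exchange messages
through unbounded fifo queues. With reliable queues they can simulate Turing
machines~\cite{BZ83}. If every queue may lose messages, reachability becomes
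decidable~\cite{AJ96,CFP96}, although its complexity is not
multiply-recursive~\cite{CS-lics}.

\emph{Unidirectional channel systems} (UCSes) lie between these two models.
They have two agents, Sender and Receiver, and two channels from the former to
the latter: a reliable channel $\ttr$ and a lossy channel $\ttl$. They are the
key case in Chambart and Schnoebelen's classification of networks with both
kinds of channels~\cite{CS-concur}, and their reachability problem was solved
by means of the Post Embedding Problem~\cite{CS-fsttcs,CS-omega}.

\subsubsection*{Testing channel contents}

Jan\v{c}ar, Karandikar and Schnoebelen~\cite{JKS} allowed the agents to test
whether the contents of a channel belongs to a regular language. They proved
that reachability is undecidable if Sender can test the parity of the length
of $\ttr$, or its first message. Their main theorem is that it is decidable
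with emptiness and non-emptiness tests. They ended with two questions. What
happens if the agents can test whether a given message occurs in a channel?
And what happens if only the lossy channel can be tested?

\subsubsection*{Our contribution}

We define a class of regular tests for each of the four pairs of an agent and
a channel (Section~\ref{sec-def}). Our main result (Theorem~\ref{thm-main}) is
that reachability is decidable when all these tests are available at once.
Conversely, a single test from outside the relevant class makes it
undecidable, provided that the test can be negated and that messages can be
encoded by nonempty words (Theorem~\ref{thm-undec}). Together the two theorems
classify all families of regular tests that are closed under these two
operations (Corollary~\ref{cor-dicho}).

The table shows some consequences. All the decidable entries can be combined
in one system. Each undecidable entry is undecidable on its own, with no
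encoding.
\begin{center}
\small
\begin{tabular}{l|cccc}
 & Sender on $\ttr$ & Receiver on $\ttr$ & Sender on $\ttl$ & Receiver on $\ttl$\\
\hline
(non-)emptiness~\cite{JKS} & decidable & decidable & decidable & decidable\\
(non-)occurrence & decidable & decidable & decidable & undecidable\\
piecewise testable & decidable & decidable & decidable & undecidable\\
first message & undecidable~\cite{JKS} & decidable & undecidable & decidable
\end{tabular}
\end{center}
The second row answers the first question of~\cite{JKS}, and the last two
columns answer the second. The undecidability proofs are in
Section~\ref{sec-undec}. For decidability we first eliminate the reliable
channel (Section~\ref{sec-reduc}) and then bound the length of shortest runs
(Section~\ref{sec-bound}).

\subsubsection*{Related work}

The closest work is~\cite{JKS}; to our knowledge its two questions had
remained open. The decidability proof there is a chain of reductions ending in
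an embedding problem that Karandikar and Schnoebelen solved by cutting long
solutions~\cite{KS}. We do not use these results, but
Section~\ref{sec-bound} follows the plan of~\cite{KS}: positions are of two
kinds, each has a margin, and a length function for Higman's Lemma is applied
forwards to one kind and backwards to the other. What we add is a way of
cutting that preserves the outcomes of tests.

Section~\ref{sec-undec} borrows two ideas. Comparing shifted sequences of
words on the two channels is done in~\cite[Section~8.1]{JKS}. Ruling out
errors by computing a function and then its inverse is a standard device in
lower bounds for lossy systems~\cite{CS-lics}.

When all channels are lossy, arbitrary regular tests are
harmless~\cite{BS13}. Occurrence tests were used for real-time logics
in~\cite{BMOW07}. Alternation along prefixes, suffixes and subwords, on which
our classes are based, has been studied for language
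separation~\cite{CMM13,HMT}.

\section{Systems and tests}
\label{sec-def}

\subsection{Systems and their runs}

We use the model of~\cite{JKS}. A \emph{UCS with tests} (UCST) has a finite
nonempty alphabet $\Mess$ of messages and two finite automata, Sender
(agent~1) and Receiver (agent~2), with state sets $Q_1$ and $Q_2$. Their
transitions are called \emph{rules}. A configuration $(p,q,u,v)$ lists their
states and the contents $u$ of $\ttr$ and $v$ of $\ttl$. Each rule carries one
of the following actions, where $\ttc\in\{\ttr,\ttl\}$:
\begin{itemize}
\item a \emph{write} $\ttc!a$ (Sender only), which appends $a$ to $\ttc$;
\item a \emph{read} $\ttc?a$ (Receiver only), which requires $a$ to be the
first message of $\ttc$ and removes it;
\item a \emph{test} $\ttc{:}L$, with $L\subseteq\Mess^*$ regular, which
requires the contents of $\ttc$ to be in $L$;
\item the empty action.
\end{itemize}
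A \emph{step} is either the firing of one rule or the \emph{loss} of one
message, anywhere in $\ttl$. A \emph{run} is a finite sequence of steps.
\emph{Time} $t$ refers to the configuration reached after $t$ steps.

\subsection{Reachability}

An instance of \emph{G-G-Reach} consists of a UCST, states
$p_\init,p_\final\in Q_1$ and $q_\init,q_\final\in Q_2$, and regular languages
$U,V,U',V'$. It asks for a run from $(p_\init,q_\init,u,v)$ to
$(p_\final,q_\final,u',v')$ with $u\in U$, $v\in V$, $u'\in U'$ and
$v'\in V'$. We call such a run \emph{accepting}. \emph{E-E-Reach} is the case
where the four languages are $\{\eps\}$.

\subsection{Four classes of tests}

We write $x\sub y$ if $x$ is a scattered subword of $y$, and we use the
quotients $w^{-1}L=\{x\mid wx\in L\}$ and $Lw^{-1}=\{x\mid xw\in L\}$. An
\emph{encoding} of $L\subseteq A^*$ is a language $h^{-1}(L)$, where
$h:\Mess^*\to A^*$ is a morphism that maps no letter to $\eps$.

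Let $x\sim_d y$ mean that $x$ and $y$ have the same subwords of length at most
$d$. This is a congruence. A language is \emph{piecewise testable} if it is a
union of $\sim_d$-classes for some $d$. These languages are closed under
Boolean operations, quotients and inverse morphisms.

\begin{fact}\label{fact-pt}
\emph{(1)} A regular language is piecewise testable if and only if neither its
minimal automaton nor that of its mirror image has a cycle through two
distinct states~\cite{Simon,BF80}.
\emph{(2)} A piecewise testable language accepted by a deterministic automaton
with $d$ states is a union of $\sim_d$-classes~\cite{KP13}.
\end{fact}

Call $L$ \emph{prefix-bounded} if the number of times that membership in $L$
changes along the successive prefixes of a word is bounded independently of
the word. Define \emph{suffix-bounded} symmetrically.

\begin{defi}\label{def-classes}
A regular language $L$ belongs to
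\begin{itemize}
\item $\D_1^\ttr$ if it is suffix-bounded;
\item $\D_2^\ttr$ if for every nonempty word $z$ there is a $j$ such that
$(z^j)^{-1}L$ is prefix-bounded;
\item $\D_1^\ttl$ if for some $k$, $Lw^{-1}$ is piecewise testable whenever
$|w|=k$;
\item $\D_2^\ttl$ if for some $k$, $w^{-1}L$ is empty or full whenever $|w|=k$.
\end{itemize}
A \emph{UCST[$\D$]} is a UCST in which every test by agent $i$ on channel
$\ttc$ belongs to $\D_i^\ttc$.
\end{defi}

The emptiness test $\{\eps\}$ and the non-emptiness test $\Mess^+$ are in all
four classes. The first three classes contain all piecewise testable
languages, in particular the occurrence test $O_a=\Mess^*a\Mess^*$ and its
complement $\NO_a$. For every regular $R$ we have $\Mess^*R\in\D_1^\ttr$ and
$R\Mess^*\in\D_2^\ttr$. For every word $w$ we have $\Mess^*w\in\D_1^\ttl$ and
$w\Mess^*\in\D_2^\ttl$. So Receiver may use the head tests $H_a=a\Mess^*$ on
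both channels.

\begin{lem}\label{lem-basic}
Let $L$ be recognized by a morphism $\varphi$ into a finite monoid $W$.
\begin{enumerate}
\item If $L$ is prefix-bounded, then so is every $w^{-1}L$, and membership in
$L$ changes fewer than $|W|$ times along the prefixes of a word. Otherwise
there are $u$ and nonempty $x,y$ with $u(xy)^j\notin L$ and $u(xy)^jx\in L$
for all $j\geq 0$. The mirror statements hold for suffixes.
\item If $L$ is in $\D_1^\ttl$ or $\D_2^\ttl$, one can take $k=|W|$ in the
definition.
\item The four classes are closed under Boolean operations and encodings.
\end{enumerate}
\end{lem}
\begin{proof}
(1) The claim on quotients is immediate. Consider the deterministic automaton
for $L$ with state set $W$. If a reachable strongly connected component has
both an accepting and a rejecting state, we obtain $u,x,y$. If not, membership
changes only when the run leaves a component.

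(2) The defining condition passes from length $k$ to all greater lengths. A
word of length $|W|$ has two prefixes with the same image, so it has the same
image, and the same quotients, as arbitrarily long words.

(3) Quotients commute with Boolean operations, and
$w^{-1}h^{-1}(L)=h^{-1}(h(w)^{-1}L)$, and similarly on the right. Being
prefix-bounded, suffix-bounded or piecewise testable is preserved by Boolean
operations and by $h^{-1}$. Finally, $|h(w)|\geq|w|$, and $j$ and $k$ may
always be increased.
\end{proof}

\section{Tests that make reachability undecidable}
\label{sec-undec}

\begin{thm}\label{thm-undec}
Let $L$ be a regular language outside $\D_i^\ttc$. Then E-E-Reach is
undecidable for UCSTs whose only tests are one encoding of $L$ and its
complement, both used by agent $i$ on channel $\ttc$.
\end{thm}

A UCS can simulate a Turing machine with errors, which either all lengthen or
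all shorten the configurations. We use $L$ to compare, up to a constant
factor, the size at the start of the simulation with the size at its end. This
will be enough to exclude errors.

\subsection{Forbidden patterns}

Let $\varphi:A^*\to W$ be the syntactic morphism of $L$. Call a nonempty word
$e$ \emph{idempotent} if $\varphi(ee)=\varphi(e)$. Every nonempty word has an
idempotent power.

\begin{lem}\label{lem-patterns}
After replacing $L$ by its complement if necessary, the following hold, where
$j$ ranges over all natural numbers.
\begin{enumerate}
\item If $L\notin\D_1^\ttr$, there are $v$ and nonempty $x,y$ with
$(xy)^jv\notin L$ and $y(xy)^jv\in L$.
\item If $L\notin\D_1^\ttl$, there are an idempotent $e$ and words $z,u,x,v$
such that $L'=L(ez)^{-1}$ contains every $ux^jv$, and there are words
$w_j\notin L'$ with $ux^jv\sub w_j\sub ux^{j+1}v$.
\item If $L\notin\D_2^\ttr$, there are an idempotent $e$, a word $u$ and
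nonempty $x,y$ with $eu(xy)^j\notin L$ and $eu(xy)^jx\in L$.
\item If $L\notin\D_2^\ttl$, there are nonempty $u,z,x$ with
$(uz)^{-1}L=u^{-1}L$, $u\notin L$ and $ux\in L$.
\end{enumerate}
\end{lem}
\begin{proof}
Item (1) is in Lemma~\ref{lem-basic}(1). For (3), apply that lemma to
$e^{-1}L$, where $e$ is an idempotent power of a word that violates the
definition of $\D_2^\ttr$.

For (2) and (4), take a word $w$ of length $|W|$ that violates the condition
in the definition. Write $w=w'gw''$ with $g\neq\eps$ and
$\varphi(w'g)=\varphi(w')$. For (4), put $u=w'g$ and $z=g$. Then $u^{-1}L$ is
neither empty nor full, which provides $x$.

For (2), let $e$ be an idempotent power of $g$ and put $z=w''$. Since
$Lw^{-1}=L'(w')^{-1}$, the language $L'$ is not piecewise testable.
Fact~\ref{fact-pt}(1) gives a cycle through two distinguishable states. Thus
there are $u,v$ and $x=x'x''$ such that, up to complementation, all the words
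$ux^jv$ are in $L'$, and either none of the words $ux^jx'v$ is in $L'$ or none
of the words $ux''x^jv$ is. These are the $w_j$.
\end{proof}

\subsection{Simulating Turing machines with errors}

Let $\leadsto$ be a relation on words over an alphabet $\Gamma$ that contains
two letters $\tts$ and $\ttf$. For ${\bowtie}\in\{=,\sub,\sqsupseteq\}$, a
\emph{$\bowtie$-chain from $n\geq1$ to $n'\geq1$} is a sequence
\[
\tts^n\bowtie\alpha_0\leadsto\beta_0\bowtie\alpha_1\leadsto\beta_1
\bowtie\cdots\bowtie\alpha_m\leadsto\beta_m\bowtie\ttf^{n'} .
\]

\begin{lem}\label{lem-gap}
Given a Turing machine and an integer $C\geq2$, one can compute a finite
transducer for a relation $\leadsto$ with the following properties.
\begin{enumerate}
\item If the machine halts on the blank tape, there is an $=$-chain from some
$n$ to $n$.
\item If there is a $\sub$-chain with $n'<Cn$, or a $\sqsupseteq$-chain with
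$n<Cn'$, then it halts on the blank tape.
\end{enumerate}
\end{lem}
\begin{proof}
We use three kinds of words: $\tts^j\square^i$ with $j\geq1$; configurations
$\gamma$ of the machine, written over other letters and with exactly one state
symbol; and $\ttf^j\square^i$ with $j\geq1$. Words of different kinds are
incomparable for $\sub$. The relation consists of the pairs
\[
\tts^{Cj}\square^i\leadsto\tts^j\square^{i+1},\qquad
\tts\square^{|\gamma_0|}\leadsto\gamma_0,\qquad
\gamma\leadsto\gamma',\qquad
\gamma_1\leadsto\ttf\square^{|\gamma_1|},\qquad
\ttf^j\square^{i+1}\leadsto\ttf^{Cj}\square^i ,
\]
where $\gamma_0$ is an initial configuration with any number of blanks,
$\gamma'$ is the successor of $\gamma$ and has the same length, and $\gamma_1$
is halting. For (1), take $n=C^i$ with $i$ large enough for the computation.

For (2), give $\tts^j\square^i$ and $\ttf^j\square^i$ the weight $jC^i$, and
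give $\gamma$ the weight $C^{|\gamma|}$. Weights are preserved by $\leadsto$
and are monotone for $\sub$. A strict embedding between configurations changes
the weight by a factor of at least $C$. The chain starts with weight $n$ and
ends with weight $n'$, so all its embeddings between configurations are
equalities. As it leads from the first kind of words to the third, it contains
a halting computation.
\end{proof}

The four reductions share one frame. The letters of $\Gamma\cup\{\#\}$ are
called \emph{payload}. Sender writes the two words
\[
\sigma=\tts^n\,\#\,\beta_0\,\#\cdots\beta_m\,\#
\qquad\text{and}\qquad
\tau=\alpha_0\,\#\cdots\alpha_m\,\#\,\ttf^{n'}\#,
\]
one on each channel. Its \emph{opening phase} is a loop that writes $\tts^n\#$
for some $n\geq1$. Its \emph{middle phase} guesses the pairs
$\alpha_i\leadsto\beta_i$ with the transducer. Its \emph{closing phase} writes
$\ttf^{n'}\#$ for some $n'\geq1$. Receiver \emph{compares} the channels by
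repeatedly reading the same payload letter from both. In an accepting run the
word sent on $\ttr$ is therefore a subword of the word sent on $\ttl$. The two
words have equally many $\#$'s, so $\sigma\sub\tau$ yields a $\sub$-chain from
$n$ to $n'$, and $\tau\sub\sigma$ yields a $\sqsupseteq$-chain.

In each case we add auxiliary messages, define a morphism $h$, and put
$T=h^{-1}(L)$. A \emph{round} is a sequence of six rules that test $\ttc$ for
$T,\overline T,T,\overline T,T,\overline T$. A step that changes the
membership of the contents of $\ttc$ in $T$ is a \emph{flip}, so a round needs
at least five flips. We check two things. First, an $=$-chain from $n$ to $n$
gives an accepting run. Second, every accepting run satisfies the inequality
in Lemma~\ref{lem-gap}(2) for a constant $C$ that depends only on $L$. With
this $C$ we have a reduction from the halting problem.

\subsection{Tests by Sender}

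Sender writes $\sigma$ on $\ttr$ and $\tau$ on $\ttl$, and it performs one
round after each $\ttf$ of the closing phase. We need $n'<Cn$.

\paragraph{Case $L\notin\D_1^\ttr$.}
Use Lemma~\ref{lem-patterns}(1). Let $h$ map payload letters to $xy$, and new
messages $a,b,\$$ to $x,y,xyv$. Sender writes $(ab)^3$ on $\ttr$ before each
$\tts$ of the opening phase, and it writes $\$$ on $\ttr$ just before the
closing phase. Receiver compares, and may read $a,b,\$$ from $\ttr$ at any
moment.

During the closing phase nothing is written on $\ttr$, and its contents, if
nonempty, is in $T$ exactly when it starts with $b$. So every flip is a read
of $a$, $b$ or $\$$, and $5n'\leq 6n+1$. Given an $=$-chain from $n$ to $n$,
Receiver waits for the closing phase and then consumes one factor $(ab)^3\tts$
per round, one letter at a time.

\paragraph{Case $L\notin\D_1^\ttl$.}
Use Lemma~\ref{lem-patterns}(2). The auxiliary messages are $\$$ and the
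letters of $A$, taken disjoint from the payload. Let $h$ fix $A$, map payload
letters to $e$, and map $\$$ to $ez$. In the opening phase Sender writes
$ux^{3n}v$ on $\ttl$, one factor $x^3$ per $\tts$. It also writes $\$$ on
$\ttl$ just before each round. Receiver only compares.

Given an $=$-chain from $n$ to $n$, let Receiver wait until Sender has
finished, and let each $\$$ be lost after its round. During a round, $\ttl$
holds a word $w\in A^*$, some payload, and $\$$. This is in $T$ exactly when
$w\in L'$. By losses, $w$ descends through $ux^{3n}v$, $w_{3n-1}$,
$ux^{3n-1}v$, and so on, which lets the $n$ rounds succeed. The rest of $w$ is
then lost.

In an arbitrary run, $\ttl$ holds during a round a word $ww'$, where
$w\in A^*$ and $w'$ consists of payload and $\$$'s. Since $e$ is idempotent,
$\varphi(h(w'))$ depends only on the number of $\$$'s in $w'$ and on whether
$w'$ ends with payload. Nothing is written during a round. Hence a flip
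removes a letter of $A$, or removes a $\$$, or removes a payload letter so
that $w'$ ceases to end with payload. Between two flips of the last kind in
one round, a $\$$ must be removed. Only $n'$ symbols $\$$ are written, so
$5n'\leq|ux^{3n}v|+n'+2n'$. Thus $2n'\leq(|uv|+3|x|)\,n$.

\subsection{Tests by Receiver}

Now Sender writes $\sigma$ on $\ttl$ and $\tts^n\#\tau$ on $\ttr$; its opening
phase writes on both channels. Receiver begins with a \emph{counting phase},
in which it reads $\tts^n\#$ from $\ttr$ and performs one round per $\tts$.
Then it compares. We need $n<Cn'$.

\paragraph{Case $L\notin\D_2^\ttr$.}
Use Lemma~\ref{lem-patterns}(3). Let $h$ map payload letters to $e$, and
$a,b,\$$ to $x,y,eu$. Sender writes $\$$ on $\ttr$ just before the closing
phase, and in that phase it writes $(ab)^3$ instead of each $\ttf$. When
comparing, Receiver skips $\$$ and treats $(ab)^3$ as $\ttf$.

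During a round, $\ttr$ changes only by writes. A write that precedes $\$$ can
be a flip only if $\ttr$ is empty, which happens at most once per round. There
are $6n'+2$ other writes on $\ttr$, so $5n\leq n+6n'+2$. Given an $=$-chain
from $n$ to $n$, Receiver waits until $\$$ is written and then performs one
test after each write of $a$ or $b$.

\paragraph{Case $L\notin\D_2^\ttl$.}
Use Lemma~\ref{lem-patterns}(4). Let $h$ map payload letters to $z$, and
$a,\$$ to $x,u$. Sender's first action is $\ttl!\$$, and in the closing phase
it writes $a^3$ on $\ttl$ for each $\ttf$. Receiver reads $\$$ from $\ttl$
between counting and comparing.

In an accepting run $\$$ is not lost. So from Sender's first action to the end
of the counting phase, $\ttl$ holds $\$$, some payload, and a word $a^j$.
Membership in $T$ depends only on $j$. Every flip after that first action is
thus a write or a loss of $a$, and $5n\leq 1+6n'$. Given an $=$-chain from $n$
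to $n$, each write of $a$ is followed by the test $T$, the loss of this $a$,
and the test $\overline T$.

This proves Theorem~\ref{thm-undec}. For two basic families of tests no
encoding is needed.

\begin{cor}\label{cor-lossy}
E-E-Reach is undecidable when the only tests are $O_a$ and $\NO_a$, for one
message $a$, used by Receiver on $\ttl$. It is also undecidable when the only
tests are $H_a$ and $H_b$, for two messages $a,b$, used by Sender on $\ttl$.
\end{cor}
\begin{proof}
Let $A=\{a,b\}$. For $L=O_a$, the last construction with $u=z=b$ and $x=a$ has
$T=O_a$. For $L=H_a$, use the second construction with $e=b$, $z=u=\eps$,
$x=ab$, $v=a$ and $w_j=b(ab)^ja$. Then $T=H_a$. We may replace $\overline T$
by its subset $H_b$, since the run built from an $=$-chain passes these
stronger tests.
\end{proof}

\section{The main theorem and the plan of its proof}
\label{sec-main}

\begin{thm}\label{thm-main}
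G-G-Reach is decidable for UCST[$\D$]. More precisely, it is $\Fww$-complete.
\end{thm}

Here $\Fww$ is the class of hyper-Ackermannian problems~\cite{Schmitz}. With
Theorem~\ref{thm-undec} we obtain a classification.

\begin{cor}\label{cor-dicho}
Suppose that agent $i$ takes its tests on channel $\ttc$ from a class
$\mathcal T_i^\ttc$ of regular languages, possibly empty, that is closed under
complement and encodings. Then reachability (E-E-Reach or G-G-Reach) is
decidable if and only if $\mathcal T_i^\ttc\subseteq\D_i^\ttc$ for all four
pairs $(i,\ttc)$.
\end{cor}

The proof of Theorem~\ref{thm-main} has two parts.
\begin{enumerate}
\item Section~\ref{sec-reduc} removes the reliable channel. Instead of its
contents, we store the actions that Receiver will perform on $\ttl$ while
reading it. The tests on $\ttr$ are replaced by a bounded number of
synchronization markers in this list.
\item Section~\ref{sec-bound} shows that a shortest accepting run of the
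resulting system has computably bounded length. At each time, some of the
stored actions can be paired with some of the messages in $\ttl$. The rest of
the system obtains only a bounded amount of information from the paired part.
The unpaired parts are compared by Higman's Lemma.
\end{enumerate}

\section{Reducing G-G-Reach to acceptance for demand systems}
\label{sec-reduc}

\subsection{Reducing G-G-Reach to E-E-Reach}

\begin{lem}\label{lem-ee}
For UCST[$\D$], G-G-Reach reduces to E-E-Reach in polynomial time.
\end{lem}
\begin{proof}
Add messages $\#$ and $\$$, and a dotted copy $\dot a$ of each
$a\in\Mess\cup\{\#\}$. Let $h$ be a letter-to-letter morphism onto $\Mess^*$
with $h(a)=h(\dot a)=a$ for $a\in\Mess$. Replace each test $\ttl{:}L$ by
$\ttl{:}h^{-1}(L)$, and each test $\ttr{:}L$ by
$\ttr{:}(h^{-1}(L)\cap\NO_{\$})$. Let Receiver read $\dot a$ from $\ttr$
wherever it could read $a$.

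Sender now starts by writing some $v\in V$ on $\ttl$. It then writes $\#u$ on
$\ttr$, for some $u\in U$, with a dot on the last letter. It tests that $\ttr$
contains neither $\#$ nor $\dot\#$, and enters $p_\init$. Receiver starts by
testing that $\ttr$ contains a dotted letter, reads $\#$ or $\dot\#$, and
enters $q_\init$. From $p_\final$, Sender may write $\$$ on $\ttr$ and stop.
From $q_\final$, Receiver may test $\ttr{:}O_{\$}$, read a word of
$h^{-1}(U')\$$ from $\ttr$ and a word of $V'$ from $\ttl$, and stop. All tests
are in the right classes, by Lemma~\ref{lem-basic}(3).

An accepting run of the old system clearly extends to one of the new system.
Conversely, in an accepting run of the new system, no old rule is fired before
$u$ and $v$ are completely written, and none is fired after the test $O_{\$}$.
At that test $\ttr$ holds a word of $h^{-1}(U')\$$, and a word of $V'$ can be
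obtained from $\ttl$ by losses. So the old instance is positive.
\end{proof}

\subsection{Demand systems}

\begin{defi}
A \emph{demand system} has a finite control, the lossy channel $\ttl$, and a
reliable fifo \emph{queue}. An entry of the queue is either the \emph{marker}
$\bullet$ or one of finitely many \emph{demands}. A demand is a read $\ttl?a$
or a test $\ttl{:}L$ with $L\in\D_2^\ttl$. There are three kinds of steps.
\begin{itemize}
\item A \emph{control step} fires a transition of the control. It does
nothing, or writes a message on $\ttl$, or tests $\ttl$ for a language of
$\D_1^\ttl$, or \emph{pushes} an entry at the end of the queue, or \emph{pops}
a marker from the head of the queue.
\item A \emph{service} removes the demand at the head of the queue and
performs it on $\ttl$. The read or test must succeed.
\item A \emph{loss} removes a message from $\ttl$.
\end{itemize}
Services and losses do not change the control state. We require that, in
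reachable configurations, the control state determines the number of markers
in the queue. A run is \emph{accepting} if it leads from a given initial state
to a given final state, with the queue and $\ttl$ empty at both ends.
\end{defi}

\subsection{Reducing E-E-Reach to demand systems}

\begin{lem}\label{lem-demand}
From an E-E-Reach instance for a UCST[$\D$] $S$ one can compute, in elementary
time, a demand system $S'$ that has an accepting run if and only if $S$ has
one. The messages of $S'$, and its demands and other actions on $\ttl$, are
those of $S$.
\end{lem}
\begin{proof}
Let $\varphi:\Mess^*\to W$ be a morphism into a finite monoid that recognizes
all tests on $\ttr$, and let $\theta$ be the number of rules that test $\ttr$.
Put $b=\theta|W|(|W|+|Q_2|)$ and $K=4b+4$. For a sequence $z$ of Receiver
rules, let $\rd(z)$ be the word that it reads from $\ttr$.

\emph{Construction.} The control of $S'$ simulates Sender and \emph{announces}
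Receiver's rules in advance. It keeps Sender's state $p$, the state $q$
reached by the announced rules, and a \emph{plan}
$z_0\bullet z_1\bullet\cdots\bullet z_j$, where $j\leq K$ and the $z_i$ are
sequences of Receiver rules. Announcing a rule that starts in $q$ appends it
to the plan and updates $q$. The control has the following moves.
\begin{enumerate}
\item[(a)] Announce a rule that is not a read on $\ttr$. If it acts on $\ttl$,
push its action as a demand.
\item[(b)] Fire a Sender rule $\ttr!a$ and at the same time announce a rule
$\ttr?a$.
\item[(c)] Fire any other Sender rule. An action on $\ttl$ is performed as it
is. A test $\ttr{:}L$ is allowed only if $\rd(z'z_1\cdots z_j)\in L$ for every
suffix $z'$ of $z_0$.
\item[(d)] If $j<K$, push $\bullet$ and append it to the plan.
\item[(e)] If $j>0$, pop $\bullet$ and delete $z_0\bullet$ from the plan.
\end{enumerate}
Only plans that satisfy the following condition are allowed.
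\begin{enumerate}
\item[(I)] If a suffix $z'$ of $z_0$ begins with a test $\ttr{:}L$, then
$\rd(z'z_1\cdots z_j)\in L$.
\end{enumerate}
The initial and final states are $(p_\init,q_\init)$ and $(p_\final,q_\final)$
with the empty plan.

To make the control finite, store for each $z_i$ only $\varphi(\rd(z_i))$ and
the set of pairs (first rule of $z'$, $\varphi(\rd(z'))$) over the nonempty
suffixes $z'$ of $z_i$. These data can be updated at each move, and they
decide (c) and (I). Below we keep reasoning about the plans themselves.

\emph{From $S'$ to $S$.} Given an accepting run of $S'$, copy its Sender rules
and its losses. Let Receiver fire the announced rules in order, as follows.
When a demand is served, Receiver advances up to and including the rule that
produced it. When a marker is popped, Receiver fires the remaining rules of
$z_0$, none of which acts on $\ttl$. At all times, the announced rules not yet
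fired are $z'z_1\cdots z_j$ for a suffix $z'$ of $z_0$, and $\ttr$ holds
$\rd(z'z_1\cdots z_j)$. So reads on $\ttr$ succeed, and tests on $\ttr$
succeed by (c) and (I). The channel $\ttl$ evolves as in $S'$. The final plan
is empty, so we obtain an accepting run of $S$.

\emph{From $S$ to $S'$.} Take an accepting run of $S$ with the fewest Receiver
steps. Receiver never returns to a state without reading from $\ttr$ in
between. Otherwise we could delete the loop and replace its reads on $\ttl$ by
losses.

Divide the run into \emph{epochs}. An epoch that starts with $\ttr$ empty
consists of one step. Any other epoch lasts until the messages that were in
$\ttr$ at its start have been read. At a time $s$ in such an epoch, $\ttr$
holds $\xi_s\eta_s$, where $\xi_s$ is what remains of those messages and
$\eta_s$ has been written during the epoch. Call a step of such an epoch
\emph{critical} if
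\begin{enumerate}
\item[(i)] it changes the membership of $\xi_s$ in some $Lw^{-1}$, where $L$
is a Sender test on $\ttr$; or
\item[(ii)] it changes the membership of $\eta_s$ in some prefix-bounded
$w^{-1}L$, where $L$ is a Receiver test on $\ttr$; or
\item[(iii)] it is a Receiver step from a time $s$ at which $\xi_s^{-1}L$ is
not prefix-bounded, for some Receiver test $L$ on $\ttr$.
\end{enumerate}
An epoch has at most $b$ critical steps. Indeed, a test has at most $|W|$
quotients on each side, all recognized by $\varphi$, so by
Lemma~\ref{lem-basic}(1) it causes at most $|W|^2$ steps of kind (i) or (ii).
For (iii), suppose that $\xi^{-1}L$ is not prefix-bounded and $z\neq\eps$.
Then $\varphi(z\xi)\neq\varphi(\xi)$. Otherwise $(z^j\xi)^{-1}L=\xi^{-1}L$ for
all $j$, so no $(z^j)^{-1}L$ would be prefix-bounded, contrary to
$L\in\D_2^\ttr$. Hence for each $L$ at most $|W|$ values of $\xi_s$ occur in
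(iii), and Receiver takes at most $|Q_2|$ steps from each value.

\emph{Mark} the times at which an epoch or a critical step begins or ends.
List Receiver's steps chronologically, with one $\bullet$ for each marked
time. Let $S'$ follow the run: it fires Sender's rules, loses messages, serves
demands and pops markers at the corresponding times. It announces the items of
the list in order and as late as possible. That is, an item is announced when
it is due, or when Sender writes a message on $\ttr$ whose read is this item
or a later one. Each message written on $\ttr$ is read by the end of the next
epoch. So the plan contains markers of at most two epochs, hence at most $K$
markers.

It remains to check (c) and (I) between two consecutive marked times. There,
$z_0$ consists of Receiver steps of that interval. If the interval is a single
step, the conditions are void or say that this step, a test on $\ttr$,
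succeeds. Otherwise the interval lies in an epoch of the second kind and has
no critical step. At a time $s$ of the interval, each word
$\rd(z'z_1\cdots z_j)$ equals $\xi_{s'}\eta_s$ for a time $s'$ of the
interval. If Sender tests $L$ at time $s$, then $\xi_s\eta_s\in L$, and
$\xi_{s'}\eta_s\in L$ follows since no step is of kind (i). If $z'$ begins
with a test $\ttr{:}L$, take for $s'$ the time of that test, so that
$\xi_{s'}\eta_{s'}\in L$. No step is of kind (iii), so $\xi_{s'}^{-1}L$ is
prefix-bounded. No step is of kind (ii), so $\xi_{s'}\eta_s\in L$.
\end{proof}

\section{Bounding the runs of demand systems}
\label{sec-bound}

Fix a demand system whose queue never holds more than $K$ markers. Let $m$
bound both $|\Mess|$ and the number of different queue entries. Choose
$k\geq1$ and $d$ such that
\begin{itemize}
\item the outcome of a demanded test depends only on the first $k$ letters of
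$\ttl$, and
\item the outcome of a control test depends only on the last $k$ letters of
$\ttl$ and on the $\sim_d$-class of its contents.
\end{itemize}
For a word shorter than $k$, the first or last $k$ letters are the whole word.
If a finite monoid $W$ recognizes all the tests, then $k=|W|$ and $d=2k$ will
do. This follows from Lemma~\ref{lem-basic}(2) and Fact~\ref{fact-pt}(2),
because $xw\sim_{2k}yw$ implies $x\sim_k y$ when $|w|=k$.

A sequence $(\gamma_0,w_0),(\gamma_1,w_1),\ldots$ of coloured words is
\emph{bad} if there are no $i<j$ with $\gamma_i=\gamma_j$ and $w_i\sub w_j$.
Let $H(q,a)$ be the greatest length of a bad sequence with $q$ colours and $m$
letters in which $|w_i|\leq a(i+1)$ for all $i$. These sequences form a
finitely branching tree, which has no infinite branch by Higman's Lemma. The
tree is therefore finite, and $H$ is computable, uniformly in $m$
(cf.~\cite{KS}).

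\subsection{Minimal runs and idle tokens}

Suppose that there is an accepting run. Among those with the fewest control
steps, fix one that minimizes the sum of the lengths of $\ttl$ before its
control steps and services. At time $t$, let $p_t$ be the control state,
$\mu_t$ the queue and $v_t$ the contents of $\ttl$. A \emph{control time} is a
time at which a control step starts.

We follow individual occurrences of messages along the run and call them
\emph{tokens}. A service \emph{inspects} the first $k$ tokens of $\ttl$, and a
control test inspects the last $k$. Other steps inspect nothing. A token of
$v_t$ is \emph{idle} at time $t$ if no step after time $t$ inspects it. Let
$\nu$ be the number of words of length at most $d$ over $\Mess$, and put
$c=d\nu+k$.

\begin{lem}\label{lem-idle}
At any time, at most $c$ tokens are idle.
\end{lem}
\begin{proof}
First let $t$ be a time at which a control step or a service starts. For
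$s\geq t$, let $X_s$ be what remains of $v_t$ at time $s$. For each
$w\sub v_t$ with $|w|\leq d$, select one occurrence of $w$ in $X_s$, for the
last $s$ such that $w\sub X_s$. At most $d\nu$ tokens are selected.

Suppose that some idle token is not selected. It is never read, so it is lost
at some point. Move this loss to time $t$. The selected tokens ensure that no
$X_s$ changes its $\sim_d$-class, hence no $v_s$ does. Every step inspects the
same tokens as before. So we still have an accepting run, with the same
control steps and a smaller sum. This is impossible, and at most $d\nu$ tokens
are idle at time $t$.

At any other time with $\ttl$ nonempty, consider the last preceding step that
is not a loss. An idle token was idle before that step, or is one of the at
most $k$ tokens that the step inspected or wrote.
\end{proof}

\subsection{Cutting runs}

Let $\out(t)$ be the first time, from $t$ on, at which all entries of $\mu_t$
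have left the queue. This is a nondecreasing function of $t$.

\begin{defi}
A \emph{cut at time $t$} consists of a time $f$ with $t\leq f\leq\out(t)$ and
a factorization $v_t=v'v''$, such that either
\begin{itemize}
\item $f=t$ and $v'=\eps$ (the \emph{trivial} cut), or
\item exactly $k$ tokens of $v'$ and at least $k$ tokens of $v''$ remain at
time $f$.
\end{itemize}
Write $\mu_t=\mu'\mu''$, where $\mu'$ consists of the entries that leave the
queue between $t$ and $f$. The pair $(\mu',v')$ is the \emph{front} of the
cut, and $\mu''$ and $v''$ are its \emph{margins}.
\end{defi}

The definition ensures that
\begin{equation}\label{eq-sep}\tag{$*$}
\text{between $t$ and $f$, services inspect only tokens of $v'$, and control
tests inspect none.}
\end{equation}
For each time from $t$ to $f$, record the number of markers of $\mu'$ still in
the queue and the $\sim_d$-class of what remains of $v'$. Delete consecutive
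repetitions from this sequence of pairs, and call the result the
\emph{history} of the cut. Markers and subwords can only disappear, so a
history has at most $K+\nu+1$ terms. The \emph{type} of the cut consists of
$p_t$, the history, and the word that remains of $v'$ at time $f$. Let
$\Theta$ be the resulting bound on the number of types. It is elementary in
the size of the system.

\begin{lem}[Cutting]\label{lem-cut}
Consider two cuts of the same type at control times $t_1<t_2$, with margins
$\mu_1'',v_1''$ and $\mu_2'',v_2''$. Then we cannot have both
$\mu_1''\sub\mu_2''$ and $v_2''\sub v_1''$.
\end{lem}
\begin{proof}
Assume both. We build an accepting run that omits the control steps between
$t_1$ and $t_2$, which contradicts minimality. Let $f_1,f_2$ be the end times
of the cuts. The \emph{front steps} of cut $i$ are the services, the pops and
the losses of tokens of $v_i'$ between $t_i$ and $f_i$. By \eqref{eq-sep},
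whether they can be performed on the queue and on $\ttl$ depends on the front
alone.

Follow the run up to time $t_1$, and reduce $v_1''$ to $v_2''$ by losses. Then
replay the steps from $t_2$ to $f_2$, with front~1 in place of front~2, as
follows.
\begin{itemize}
\item A step that is not a front step of cut~2 is copied.
\item A front step of cut~2 that stays in the same term of the history is
omitted.
\item When a front step of cut~2 moves to the next term, perform the pending
front steps of cut~1, up to and including the one that moves to that term. The
histories are equal, so this last step is a pop exactly when the step of cut~2
is. In that case we use the control transition of the latter. The other
pending steps are services and losses.
\end{itemize}
Finally perform the remaining front steps of cut~1, none of which is a pop.

Whenever a step is copied, the control state and the part of $\ttl$ behind the
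front are as in the original run, and the two fronts hold $\sim_d$-equivalent
words. By \eqref{eq-sep}, a copied control test sees the same last $k$
letters. It also sees the same $\sim_d$-class, so it succeeds.

The two fronts end with the same word. So we reach the configuration of time
$f_2$, except that the queue begins with $\mu_1''$ instead of $\mu_2''$. These
two words have equally many markers, as that number is determined by the type.
Hence $\mu_1''$ is $\mu_2''$ with some demands deleted. We finish as in the
original run, omitting the service of each deleted test and replacing the
service of each deleted read by a loss.
\end{proof}

\subsection{Surplus and deficit}

We choose a \emph{canonical} cut at each time $t$, with end time $f(t)$ and
margins $\mu_t'',v_t''$. If $|v_t|<2k$, it is the trivial cut. Otherwise
$f(t)$ is the last time in $[t,\out(t)]$ at which at least $2k$ tokens of
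$v_t$ remain, and the front ends with the $k$th token remaining then.

Call $t$ a \emph{surplus} time if this cut is not trivial and $f(t)=\out(t)$.
In that case $\mu_t''=\eps$. All other times, including the first and the
last, are \emph{deficit} times. At deficit times it is the other margin that
is bounded. This needs an argument, since control tests can use the end of
$\ttl$ as a lossy stack of tokens that are never read.

\begin{lem}\label{lem-stack}
If $t$ is a deficit time, then $|v_t''|\leq B$, where
$B=2c+2k+k\,H(\Theta,2c+3k)$.
\end{lem}
\begin{proof}
This is clear for the trivial cut. Otherwise $f=f(t)<\out(t)$. A step removes
at most one token, so exactly $2k$ tokens of $v_t$ remain at time $f$, and
exactly $k$ of them belong to $v_t''$. For $t\leq s\leq f$, let $Y_s$ be the
part of $v_s$ behind what remains of the front. Thus $Y_t=v_t''$.

Let $s^*$ be the last time in $[t,f]$ at which $\ttl$ holds fewer than $k$
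tokens written after time $t$. A test does not change $\ttl$, so every control
test between $s^*$ and $f$ inspects only tokens written after $t$. With
\eqref{eq-sep}, no step between $s^*$ and $f$ inspects a token of $v_t''$.
Hence each token of $v_t''$ present at time $s^*$ is idle, or is one of the
$k$ that remain at time $f$. By Lemma~\ref{lem-idle}, $|Y_{s^*}|\leq c+2k$.

Let $t\leq s\leq s^*$, with $j$ control steps between $s$ and $s^*$. A token
of $Y_s$ is idle at time $s$, or is inspected by one of these $j$ steps, or is
still present at time $s^*$. Therefore
\begin{equation}\label{eq-Y}\tag{$**$}
|Y_s|\leq 2c+2k+kj .
\end{equation}
The time $f$ and the remains of the front form a cut at time $s$. One of its
margins is $Y_s$. The other is $\mu_t''$ followed by the entries pushed
between $t$ and $s$, and this word increases with $s$ for the prefix order.
List the control times $s$ in $[t,s^*)$ in decreasing order, and colour $Y_s$
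with the type of this cut. By Lemma~\ref{lem-cut} the sequence is bad. By
\eqref{eq-Y} its length is at most $H(\Theta,2c+3k)$. Now apply \eqref{eq-Y}
with $s=t$.
\end{proof}

\begin{lem}\label{lem-deficit}
At most $H(\Theta(m+1)^B,1)$ control times are deficit times.
\end{lem}
\begin{proof}
We first show that $t<t'$ implies $f(t)\leq f(t')$. This is clear if
$f(t)\leq t'$. Otherwise, at least $2k$ tokens of $v_t$ remain at time $f(t)$.
They are also tokens of $v_{t'}$, and $f(t)\leq\out(t)\leq\out(t')$, which
gives the claim.

Let $t<t'$ be consecutive control times. An entry of $\mu_{t'}''$ is still
queued at time $f(t')\geq f(t)$. So it belongs to $\mu_t''$, unless it was
pushed by the step at time $t$. Thus $|\mu_{t'}''|\leq|\mu_t''|+1$. This
margin is empty at time $0$ and at surplus times. Consequently, at the $i$th
deficit control time, counted from $0$, it has length at most $i$.

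Colour $\mu_t''$ with the type of the canonical cut and the word $v_t''$. By
Lemma~\ref{lem-stack}, deficit times use at most $\Theta(m+1)^B$ colours. By
Lemma~\ref{lem-cut}, the sequence of these coloured words is bad.
\end{proof}

\begin{lem}\label{lem-surplus}
At most $H(\Theta,c+B+2k)$ control times are surplus times.
\end{lem}
\begin{proof}
List these times $t$ in decreasing order, and colour $v_t''$ with the type of
the canonical cut. All the $\mu_t''$ are empty, so the sequence is bad by
Lemma~\ref{lem-cut}. It remains to bound the lengths of its words.

Let $t$ be the $i$th time of the list, counted from $0$. Let $t^*$ be the next
deficit control time, or the end of the run if there is none. There are at
most $i+1$ control steps between $t$ and $t^*$. At most $c$ tokens of $v_t''$
are idle. Each of the others is inspected by a later step. That step is not
the service of an entry of $\mu_t$, by \eqref{eq-sep} and $f(t)=\out(t)$. Two
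cases remain.
\begin{itemize}
\item The step is a control test between $t$ and $t^*$, or it serves a demand
pushed between $t$ and $t^*$. This accounts for at most $k(i+1)$ tokens.
\item The step is a control test after $t^*$, or it serves a demand pushed
after $t^*$. Then the token belongs to $v_{t^*}$. At most $B$ such tokens are
in $v_{t^*}''$. If the token is in the front of the cut at $t^*$, the step
comes after time $f(t^*)$: for a control test by \eqref{eq-sep}, and for a
service because $f(t^*)\leq\out(t^*)$. Only $k$ tokens of that front remain
then.
\end{itemize}
Hence $|v_t''|\leq c+k(i+1)+B+k\leq(c+B+2k)(i+1)$.
\end{proof}

\subsection{Decidability and complexity}

\begin{proof}[Proof of Theorem~\ref{thm-main}]
By Lemmas~\ref{lem-ee} and~\ref{lem-demand}, it suffices to decide whether a
demand system has an accepting run. A service removes an entry, a loss removes
a token, and a control step creates at most one entry or token. So
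Lemmas~\ref{lem-deficit} and~\ref{lem-surplus} show that if there is an
accepting run, there is one of length at most
\[
\Lambda=2H\bigl(\Theta(m+1)^B,1\bigr)+2H(\Theta,c+B+2k).
\]
This number is computable, and we can try all runs up to that length.

For the upper bound, let $g(x)=2x+1$ and $h(x)=x\,g(x)$, and let
$(F_{h,\alpha})_\alpha$ be the fast-growing hierarchy with base function $h$.
Schmitz and Schnoebelen~\cite[Section~5]{SS11} prove that a bad sequence of
uncoloured words over $p\geq2$ letters with $|w_i|<g^i(x)$ has length at most
$F_{h,\omega^{p-1}}((p-1)x)$. Represent the colour $\gamma<q$ by the prefix
$0^\gamma1^{q-\gamma}$ over two new letters. This preserves badness and gives
\[
H(q,a)\leq F_{h,\omega^{m+1}}\bigl((m+1)(q+a+1)\bigr).
\]
Here $m$ is polynomial, and $\Theta,c,k$ are elementary, in the size of the
G-G-Reach instance. So $\Lambda$ is bounded by a fixed number of iterations of
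$F_{h,\omega^{m+1}}$ on an elementary argument, and hence by
$F_{h,\omega^\omega}$ of an elementary argument. The class $\Fww$ is unchanged
by nondeterminism, by elementary overheads, and by the use of $h$ as base
function~\cite[Section~4]{Schmitz}. Guessing a run thus places the problem in
$\Fww$. It is already $\Fww$-hard for UCSes without
tests~\cite{CS-lics,CS-omega}.
\end{proof}

\section{Conclusion}

Among the families of regular tests closed under complement and encodings,
there is a largest one for which unidirectional channel systems have a
decidable reachability problem. It is given by four independent conditions,
one for each agent and channel, and it has the same complexity as the model
without tests. In particular, occurrence tests are harmless unless Receiver
applies them to the lossy channel, and confining arbitrary regular tests to
the lossy channel does not restore decidability.

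Theorem~\ref{thm-main} needs no closure assumption, but its converse does.
This leaves two questions.
\begin{enumerate}
\item Which further tests are decidable when their negations are not
available? A first case is a Receiver that can test $\ttl$ for $\NO_a$ but not
for $O_a$.
\item Is there a similar classification when messages can only be renamed or
duplicated, rather than encoded by words?
\end{enumerate}

\end{document}
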